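\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}

\title{\bf A short proof of global well-posedness for the 1D Zakharov system
with data of infinite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pecher proved that the Zakharov system on the line is globally well-posed in
$H^s\times L^2\times\dot H^{-1}$ for $9/10<s<1$. We give a short proof which
covers $1/2<s<1$ and improves his growth bounds. Low and high frequencies of the
datum are propagated by one linear Schr\"odinger flow, whose potential is the
wave part of the solution itself. An energy identity and a virial identity then
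bound the solution on an arbitrarily long time interval in a single step.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
We study the initial value problem
\begin{equation}\label{Z}
\begin{gathered}
iu_t+u_{xx}=nu,\qquad n_{tt}-n_{xx}=(|u|^2)_{xx},\\
(u,n,n_t)(0)=(u_0,n_0,n_1)\in H^s(\R)\times L^2(\R)\times\dot H^{-1}(\R)
\end{gathered}
\end{equation}
for $t\ge0$, with $u$ complex and $n$ real. Throughout the paper
\[ 1/2<s<1 . \]
We show that (\ref{Z}) is globally well-posed for data of any size (Theorem
\ref{T1}), that $\|n(t)\|_{L^2}+\|n_t(t)\|_{\dot H^{-1}}$ grows at most like
$t^{(1-s)/s}$, and that $u(t)-e^{it\partial_x^2}u_0$ lies in $H^1$ with a norm
growing at most like $t^{2(1-s)/s}$ (Theorem \ref{T2}).

Let $\|\cdot\|$ be the norm of $L^2(\R)$. The condition $n_t\in\dot H^{-1}$ says
that $n_t=-V_x$ with $V\in L^2$, and then $\|n_t\|_{\dot H^{-1}}=\|V\|$. The
wave equation becomes
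\begin{equation}\label{wave}
n_t+V_x=0,\qquad V_t+n_x=-(|u|^2)_x ,
\end{equation}
and regular solutions conserve $\|u\|$ and
\[ E(u,n,V)=\|u_x\|^2+\tfrac12(\|n\|^2+\|V\|^2)+\int n|u|^2\,dx . \]
For our data $E$ is in general infinite.

The local theory is due to Ginibre, Tsutsumi and Velo \cite{GTV}. Pecher
\cite{P1} proved both theorems for $s>9/10$, with the larger exponent
$2(1-s)/(10s-9)$ in both growth bounds. Following Bourgain \cite{B}, he solves
the nonlinear system for the low frequencies of $u_0$, shows that the remainder
has a smoother Duhamel term, and repeats the splitting on many short intervals.
In \cite{P2} he treated $(u_0,n_0)\in H^s\times H^{s-1}$, $s>5/6$, by the
I-method. Colliander, Holmer and Tzirakis \cite{CHT} obtained global
well-posedness in $L^2\times H^{-1/2}\times H^{-3/2}$, a space which we do not
reach. Theirs is the shortest earlier argument known to us. It is also an
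iteration, and it depends on a sharpened endpoint form of the multilinear
estimates of \cite{GTV}, which gives exactly the required power of the time step.
Its outcome is an exponential bound for $n$ in $H^{-1/2}$, after which
regularity has still to be propagated in order to return to $H^s\times L^2$.

Our a priori bound uses no iteration, no Strichartz estimate and no Fourier
restriction norm. We regard $n$ as given, so that the equation for $u$ is
linear, and we solve this linear equation separately for the frequencies of
$u_0$ below and above $N$. The flow is isometric in $L^2$, so the second part
keeps its size $O(N^{-s})$ for all time. If $K$ denotes the size of $(n,V)$ in
$L^2$ on $[0,T]$, the energy of the first part yields
\[ K^2\le C\big(N^{2(1-s)}+TN^{-s}K^2\big), \]
and it remains to take $N^s$ a large multiple of $T$.

Several ingredients are borrowed. Cutting the datum at a frequency depending on
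$T$ is the idea of \cite{B},\cite{P1}. Moving the dyadic pieces of a datum with
the flow of the true solution is a device from fluid mechanics, cf.\ Vishik
\cite{V}. Identity (\ref{virial}) is the one-dimensional interaction Morawetz
identity of Planchon and Vega \cite{PV} and of Colliander, Grillakis and
Tzirakis \cite{CGT}, which descends from \cite{CKSTT}; we have a potential in
place of their power nonlinearity. For free solutions the resulting bilinear
estimate goes back to Ozawa and Tsutsumi \cite{OT}. Hu, Tu and Zhou \cite{HTZ}
use related identities for the local theory of the Zakharov system in dimensions
two and three. Lemma \ref{L31} rests on the local smoothing computation of
\cite{KPV} and is a form of a product estimate in \cite{P2}.

Section 1 treats the linear equation and section 2 contains the a priori bound.
Section 3 is needed only for the $H^1$-bound in Theorem \ref{T2}. In section 4
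we prove the local result, a special case of \cite{GTV} which is short in our
range of $s$. The theorems are stated and deduced in section 5.

\medskip
The following spaces occur only in sections 4 and 5. For a real phase $\omega$
let $X^{s,b}_\omega$ be the space with norm
$\|\langle\xi\rangle^s\langle\tau+\omega(\xi)\rangle^b\,
\widehat v(\xi,\tau)\|_{L^2_{\xi\tau}}$, where
$\langle\xi\rangle=(1+\xi^2)^{1/2}$, and let $X^{s,b}_\omega(I)$ be the space of
restrictions to a time interval $I$, with the quotient norm. We write $X^{s,b}$
if $\omega=\xi^2$ and $X^{s,b}_\pm$ if $\omega=\pm|\xi|$. We quote two linear
estimates. The first is \cite{GTV}, Lemma 2.1: if
$iv_t-\omega(-i\partial_x)v=F$, $k\in\R$, $0<\delta\le1$ and
$-1/2<b'\le0\le b\le b'+1$, then
\begin{equation}\label{duhamel}
\|v\|_{X^{k,b}_\omega[0,\delta]}\le c\|v(0)\|_{H^k}
+c\,\delta^{1+b'-b}\|F\|_{X^{k,b'}_\omega[0,\delta]} .
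\end{equation}
The second is the Strichartz estimate
$\|e^{it\partial_x^2}f\|_{L^4_tL^\infty_x}\le c\|f\|$ (\cite{T}, Theorem 2.3).
For $b>1/2$, Fourier inversion in $t$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{transfer}
v(t)=\int e^{it\tau}e^{-it\omega(-i\partial_x)}f_\tau\,d\tau
\quad\mbox{with}\quad\int\|f_\tau\|_{H^k}\,d\tau\le c\|v\|_{X^{k,b}_\omega} .
\end{equation}
Hence $X^{k,b}_\omega\subset (C^0\cap L^\infty)(\R,H^k)$ and
$X^{0,b}\subset L^4_tL^\infty_x$ for such $b$.

The letters $\lambda,\mu,N$ denote dyadic numbers $1,2,4,\dots$. Let $P_1$ be
the Fourier projection to $|\xi|<2$ and, for $\lambda\ge2$, let $P_\lambda$ be
the one to $\lambda\le|\xi|<2\lambda$. Put $Q_N=\sum_{\lambda\ge N}P_\lambda$, so
that $Q_1$ is the identity. We set $H^\infty=\bigcap_kH^k$ and call a function
{\em smooth} on $I$ if it belongs to $C^1(I,H^k)$ for every $k$. The norm of
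$L^2(\R\times I)$ is written $\|\cdot\|_{L^2_{xt}}$. Constants $c$ depend only
on the indices of the spaces involved. We often use
$\|f\|_{L^\infty}^2\le\|f\|\,\|f_x\|$.

\section{Linear estimates}
Let $T\ge1$, $K\ge1$ and $I=[0,T']$ with $T'\le T$. In this section $n$ and $V$
are any real smooth functions on $I$ with
\[ n_t+V_x=0,\qquad \|n(t)\|\le K,\qquad\|V(t)\|\le K . \]
We put
\[ \Lambda:=T^{1/2}K,\qquad\mbox{so that}\quad\|V\|_{L^2_{xt}}\le\Lambda . \]
Multiplication by $n(t)$ is bounded on every $H^k$. Therefore Picard iteration
gives for $f\in H^\infty$ a unique smooth solution $\phi=Uf$ of
\[ i\phi_t+\phi_{xx}=n\phi,\qquad\phi(0)=f , \]
and $U:H^k\to C^0(I,H^k)$ is linear and bounded. As $n$ is real,
$\|\phi(t)\|=\|f\|$. Multiplying the equation by $2\bar\phi_t$ and integrating
the real part, we obtain the energy identity
\begin{equation}\label{energy}
\frac{d}{dt}\Big(\|\phi_x\|^2+\int n|\phi|^2\,dx\Big)=\int n_t|\phi|^2\,dx
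=\int V(|\phi|^2)_x\,dx .
\end{equation}

\begin{prop}\label{P11}
If $f\in H^\infty$ and $\|f\|\le1$, then $\phi=Uf$ satisfies
\[ \sup_I\|\phi_x\|\le c(\|f_x\|+\Lambda),\qquad
\|(|\phi|^2)_x\|_{L^2_{xt}}\le c(\|f_x\|^{1/2}+\Lambda). \]
\end{prop}
\pf Put $\rho=|\phi|^2$, $j=2\,\im(\bar\phi\phi_x)$ and
$m(x,t)=\int_{-\infty}^x\rho(y,t)\,dy$. Then $0\le m\le1$, and the equation gives
\[ m_x=\rho,\qquad m_t=-j,\qquad j_t=(\rho_{xx}-4|\phi_x|^2)_x-2n_x\rho . \]
Since $2\bar\phi\phi_x=\rho_x+ij$, we have $4\rho|\phi_x|^2=\rho_x^2+j^2$.
Integration by parts therefore yields
\begin{equation}\label{virial}
\begin{split}
\frac{d}{dt}\int mj\,dx
&=\int(-j^2+\rho_x^2+4\rho|\phi_x|^2)\,dx+2\int n(m\rho)_x\,dx\\
&=2\|\rho_x\|^2+2\int n(\rho^2+m\rho_x)\,dx .
\end{split}
\end{equation}
Moreover $\|\rho^2\|\le3\|\rho_x\|$, because
\[ \|\rho^2\|^2=\int m_x\rho^3\,dx=-3\int m\rho^2\rho_x\,dx
\le3\|\rho^2\|\,\|\rho_x\| . \]
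So the right side of (\ref{virial}) is at least
$2\|\rho_x\|^2-8K\|\rho_x\|\ge\|\rho_x\|^2-16K^2$. Let $a=\sup_I\|\phi_x\|$. As
$|\int mj\,dx|\le2a$, integration over $I$ gives
$\|\rho_x\|_{L^2_{xt}}^2\le4a+16\Lambda^2$, hence
\begin{equation}\label{rho}
\|\rho_x\|_{L^2_{xt}}\le2a^{1/2}+4\Lambda .
\end{equation}
Now integrate (\ref{energy}), using (\ref{rho}) and
$\|\rho\|\le\|\phi\|_{L^\infty}\le a^{1/2}$:
\[ a^2\le\|f_x\|^2+2Ka^{1/2}+\Lambda\|\rho_x\|_{L^2_{xt}}
\le\|f_x\|^2+4\Lambda a^{1/2}+4\Lambda^2 . \]
Since $4\Lambda a^{1/2}\le a+4\Lambda^2\le\frac12a^2+\frac12+4\Lambda^2$, we get
$a^2\le2\|f_x\|^2+17\Lambda^2$. This is the first claim, and the second follows
from (\ref{rho}). \eop

In particular $f\mapsto(Uf)(t)$ has norm at most $c\Lambda$ on $H^1$. It has
norm $1$ on $L^2$, so by interpolation
\begin{equation}\label{Hs}
\sup_I\|Uf\|_{H^s}\le c\Lambda^s\|f\|_{H^s} .
\end{equation}

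\begin{prop}\label{P12}
For $f,g\in H^\infty$ and every dyadic $N$
\[ \big\|\big(UQ_Nf\cdot\overline{Ug}\big)_x\big\|_{L^2_{xt}}
\le c\,(N^{1/2}+\Lambda)N^{-s}\|f\|_{H^s}\|g\|_{H^s} . \]
\end{prop}
\pf Suppose first that $f=P_\lambda f$, $g=P_\mu g$ and $\|f\|=\|g\|=1$. Since $U$
is linear,
\[ Uf\cdot\overline{Ug}=\sum_{k=0}^3i^k|Uh_k|^2,\qquad h_k=\tfrac12(f+i^kg). \]
Here $\|h_k\|\le1$ and $\|(h_k)_x\|\le\lambda+\mu\le2\lambda\mu$, so Prop.\
\ref{P11} bounds $\|(Uf\cdot\overline{Ug})_x\|_{L^2_{xt}}$ by
$c(\lambda^{1/2}+\Lambda)\mu^{1/2}$. For general $f,g$ it follows by homogeneity
that
\[ \big\|\big(UP_\lambda f\cdot\overline{UP_\mu g}\big)_x\big\|_{L^2_{xt}}
\le c\,(\lambda^{1/2}+\Lambda)\lambda^{-s}\mu^{1/2-s}\|f\|_{H^s}\|g\|_{H^s} . \]
As $s>1/2$, we can sum over $\lambda\ge N$ and $\mu\ge1$. \eop

\section{Decomposition of the solution and a priori bounds}
In this section and the next, $(u,n,V)$ is a smooth solution of the Zakharov
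system on $I=[0,T']$, where $T'\le T$ and $T\ge1$, and
\[ \|u_0\|_{H^s}+(\|n_0\|^2+\|V(0)\|^2)^{1/2}\le R . \]
Constants $C,C_0,C_1$ depend only on $s$ and $R$. Section 1 applies to $n,V$
with the finite number $K$ given by
\[ K^2:=1+\sup_I(\|n\|^2+\|V\|^2) . \]
We have $u=Uu_0$, and for dyadic $N$ we decompose
\[ u=\tilde u+v,\qquad\tilde u:=U(u_0-Q_Nu_0),\qquad v:=UQ_Nu_0 . \]
Note that $\|\tilde u(t)\|\le R$ and $\|\tilde u(0)\|_{H^1}\le CN^{1-s}$.

\begin{prop}\label{P21}
There is $C_0\ge2$ such that, whenever $N^s\ge C_0T$,
\[ K+\sup_I\|\tilde u\|_{H^1}\le CN^{1-s} . \]
\end{prop}
\pf Let $\tilde E(t)=E(\tilde u,n,V)(t)$. From
\[ \Big|\int n|\tilde u|^2\,dx\Big|\le\|n\|R^{3/2}\|\tilde u_x\|^{1/2}
\le\tfrac14\|n\|^2+\tfrac12\|\tilde u_x\|^2+R^6 \]
we see that
\begin{equation}\label{coercive}
\tilde E(0)\le CN^{2(1-s)},\qquad
\|\tilde u_x\|^2+\|n\|^2+\|V\|^2\le4\tilde E+4R^6 .
\end{equation}
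By (\ref{wave}) the derivative of $\frac12(\|n\|^2+\|V\|^2)$ is
$-\int V(|u|^2)_x\,dx$. Adding (\ref{energy}) for $\phi=\tilde u$, we find
\[ \frac{d\tilde E}{dt}=-\int V(|u|^2-|\tilde u|^2)_x\,dx
=-\re\int V\big(v\,\overline{(u+\tilde u)}\big)_x\,dx . \]
We apply Prop.\ \ref{P12} with $f=u_0$ and $g=2u_0-Q_Nu_0$:
\[ |\tilde E(t)-\tilde E(0)|\le C\Lambda(N^{1/2}+\Lambda)N^{-s}
\le C(N+\Lambda^2)N^{-s} . \]
Since $\Lambda^2=TK^2$, this and (\ref{coercive}) give
\[ K^2+\sup_I\|\tilde u\|_{H^1}^2\le C_1\big(N^{2(1-s)}+TN^{-s}K^2\big) \]
with some $C_1\ge1$. If $C_0=2C_1$, the last term is absorbed by the left side.
\eop

The number $K$ does not depend on $N$. Taking the smallest admissible $N$ and
then using (\ref{Hs}), we obtain the a priori bounds
\begin{equation}\label{apriori}
K\le CT^{\frac{1-s}{s}},\qquad\sup_I\|u\|_{H^s}\le CT^{1-\frac s2} .
\end{equation}

\section{Smoothing of the rough part}
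We now compare $U$ with the free flow.

\begin{lemma}\label{L31}
Let $\lambda\ge2$, $f=P_\lambda f\in L^2$ and $z=e^{it\partial_x^2}f$. Then
\[ \int_I\|nz\|\,dt\le CTK\lambda^{-1/2}\|f\| . \]
\end{lemma}
\pf We have
$z(y\pm t,t)=(2\pi)^{-1/2}\int e^{it(\pm\xi-\xi^2)}e^{iy\xi}\widehat f(\xi)\,d\xi$.
On each of the two intervals where $\lambda\le|\xi|<2\lambda$, the function
$\pm\xi-\xi^2$ has a derivative of modulus at least $\lambda$. Taking it as new
variable and using Plancherel's theorem in $t$, we get
$\int|z(y\pm t,t)|^2dt\le c\lambda^{-1}\|f\|^2$ for every $y$. Thus, for
$h\in L^2$,
\begin{equation}\label{kato}
\|h(x\mp t)\,z(x,t)\|_{L^2(\R^2)}\le c\lambda^{-1/2}\|h\|\,\|f\| .
\end{equation}
Let $G=(|u|^2)_x$ and let $J=[t_0,t_1]\subset I$ have length at most $1$. By
(\ref{wave})
\[ (n\pm V)(x,t)=(n\pm V)(x\mp(t-t_0),t_0)\mp\int_{t_0}^tG(x\mp(t-t'),t')\,dt' . \]
So (\ref{kato}) and Minkowski's inequality give
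\[ \int_J\|nz\|\,dt\le\|nz\|_{L^2(\R\times J)}
\le c\lambda^{-1/2}\Big(K+\int_J\|G\|\,dt\Big)\|f\| . \]
Divide $I$ into at most $2T$ such intervals and add. The claim follows, because
$\int_I\|G\|\,dt\le T^{1/2}\|G\|_{L^2_{xt}}\le CTK$ by Prop.\ \ref{P12} with
$N=1$. \eop

\begin{lemma}\label{L32}
For the same $f$ and $z$, the function $w=Uf-z$ satisfies
\[ \sup_I\|w\|_{H^1}\le CTK\lambda^{1/2}\|f\| . \]
\end{lemma}
\pf Let $\|f\|=1$, $\phi=Uf$ and $q=|\phi|^2-|z|^2$. Both $w$ and $q$ vanish at
$t=0$, and
\begin{equation}\label{w}
iw_t+w_{xx}=n\phi=nw+nz .
\end{equation}
Hence $\frac{d}{dt}\|w\|^2\le2\|nz\|\,\|w\|$, and Lemma \ref{L31} gives
$\sup_I\|w\|\le CTK\lambda^{-1/2}$. Next multiply (\ref{w}) by $2\bar w_t$ and
integrate the real part. Since $2\re(\phi\bar w_t)=q_t-2\re(w\bar z_t)$, the
result is
\[ \frac{d}{dt}\Big(\|w_x\|^2+\int nq\,dx\Big)
=\int Vq_x\,dx+2\re\int w\,n\bar z_t\,dx . \]
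We have $\|q\|\le\|\phi_x\|^{1/2}+\|z_x\|^{1/2}$. Prop.\ \ref{P11}, used for $\phi$
and (with zero potential) for $z$, thus shows
\[ \sup_I\|q\|+\|q_x\|_{L^2_{xt}}\le c(\lambda^{1/2}+\Lambda) . \]
Lemma \ref{L31} with $if_{xx}$ in place of $f$ gives
$\int_I\|nz_t\|\,dt\le CTK\lambda^{3/2}$. As $1\le K\le\Lambda\le TK$, we conclude
\[ \|w_x\|^2\le c\Lambda(\lambda^{1/2}+\Lambda)
+C(TK)^2\lambda^{-1/2}\lambda^{3/2}\le C(TK)^2\lambda . \]
This proves the lemma. \eop

Let $N$ now be the smallest dyadic number with $N^s\ge C_0T^2$. Then $N\ge2$,
Prop.\ \ref{P21} applies, and $TK\le CT^{1/s}\le CN^{1/2}$ by (\ref{apriori}). In
\[ u-e^{it\partial_x^2}u_0=\tilde u-e^{it\partial_x^2}\tilde u(0)
+\sum_{\lambda\ge N}(U-e^{it\partial_x^2})P_\lambda u_0 \]
we estimate the first two terms by Prop.\ \ref{P21} and the sum by Lemma
\ref{L32}:
\begin{equation}\label{smoothing}
\sup_I\|u-e^{it\partial_x^2}u_0\|_{H^1}\le C(N^{1-s}+TKN^{\frac12-s})
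\le CN^{1-s}\le CT^{\frac{2(1-s)}{s}} .
\end{equation}

\section{Nonlinear estimates and local solutions}
In view of (\ref{apriori}) the size of the local existence time plays no role,
and crude estimates suffice. Let $D$ be the Fourier multiplier $|\xi|$ and
$n_\pm=n\pm iD^{-1}n_t$. Then $n_-=\overline{n_+}$ and
$\|n_+\|^2=\|n\|^2+\|V\|^2$, and (\ref{Z}) is equivalent to the system
\begin{equation}\label{first}
iu_t+u_{xx}=\tfrac12(n_++\overline{n_+})u,\qquad i\partial_tn_+-Dn_+=D(|u|^2)
\end{equation}
for $y=(u,n_+)$, with datum $y_0\in{\cal H}:=H^s\times L^2$. We give $\cal H$ the
norm $\|u\|_{H^s}+\|n_+\|$. Conjugation maps $X^{0,b}_+$ isometrically onto
$X^{0,b}_-$.

\begin{lemma}\label{L41}
For $b>1/2$
\begin{align}
\|D(u\bar v)\|_{L^2(\R\times[0,1])}&\le c\|u\|_{X^{s,b}}\|v\|_{X^{s,b}},\label{N1}\\
\|nu\|_{X^{s,-s/2}}&\le c\|n\|_{X^{0,b}_\pm}\|u\|_{X^{s,b}} .\label{N2}
\end{align}
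\end{lemma}
\pf Prop.\ \ref{P12} with $n=V=0$ and $T=K=N=1$ gives, by density,
\[ \big\|D\big(e^{it\partial_x^2}f\cdot\overline{e^{it\partial_x^2}g}\big)
\big\|_{L^2(\R\times[0,1])}\le c\|f\|_{H^s}\|g\|_{H^s}\qquad(f,g\in H^s). \]
Inserting (\ref{transfer}) for $u$ and $v$, we get (\ref{N1}).

For (\ref{N2}) we may assume $\widehat n,\widehat u\ge0$. Let $(\xi,\tau)$ and
$(\xi_2,\tau_2)$ be the variables of $\widehat n$ and $\widehat u$, let
$(\xi_1,\tau_1)$ be their sum, and put $\sigma=\tau\pm|\xi|$,
$\sigma_k=\tau_k+\xi_k^2$. The identity
$\xi_1^2=\xi_2^2\pm|\xi_1-\xi_2|+\sigma_1-\sigma_2-\sigma$ implies
$\langle\xi_1\rangle^2\le c(\langle\xi_2\rangle^2+|\sigma|+|\sigma_1|+|\sigma_2|)$.
As $s/2<b$, it follows that
\[ \langle\xi_1\rangle^s\langle\sigma_1\rangle^{-s/2}
\le c\big(\langle\xi_2\rangle^s+\langle\sigma\rangle^b+\langle\sigma_2\rangle^b\big). \]
Let $n^*$ and $u^*$ have the Fourier transforms
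$\langle\sigma\rangle^b\widehat n$ and $\langle\sigma_2\rangle^b\widehat u$. By
Plancherel and H\"older, the left side of (\ref{N2}) is at most $c$ times
\[ \|n\|_{L^4_tL^2_x}\|\langle D\rangle^su\|_{L^4_tL^\infty_x}
+\|n^*\|_{L^2_tL^2_x}\|u\|_{L^\infty_tL^\infty_x}
+\|n\|_{L^\infty_tL^2_x}\|u^*\|_{L^2_tL^\infty_x} . \]
Now use $X^{0,b}_\pm\subset L^2_tL^2_x\cap L^\infty_tL^2_x$,
$X^{0,b}\subset L^4_tL^\infty_x$, $X^{s,b}\subset L^\infty_tH^s_x$ and
$H^s\subset L^\infty$. \eop

\begin{prop}\label{P41}
Let $1/2<b<1-s/2$ and $Z(I)=X^{s,b}(I)\times X^{0,b}_+(I)$. For every $M>0$ there
is $\delta=\delta(M)\in(0,1]$ such that (\ref{first}) has a solution
$y\in Z[0,\delta]$ whenever $\|y_0\|_{\cal H}<M$. The map $y_0\mapsto y$ is
Lipschitz continuous, and $y$ is smooth if $y_0\in H^\infty\times H^\infty$. On
any interval $[0,T]$ there is at most one solution $y\in C^0([0,T],{\cal H})$
with a given datum and $u\in X^{s,b}[0,T]$.
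\end{prop}
\pf Duhamel's formula turns (\ref{first}) into $y=Sy_0+B(y,y)$, where $S$ is the
free flow and $B$ is bilinear over $\R$. We use Lemma \ref{L41} and
(\ref{duhamel}), with $b'=-s/2$ for $u$ and $b'=0$ for $n_+$. In $Z=Z[0,\delta]$
this gives
\[ \|Sy_0\|_Z\le c\|y_0\|_{\cal H},\qquad
\|B(y,y')\|_Z\le c\,\delta^\theta\|y\|_Z\|y'\|_Z,\qquad\theta=1-\tfrac s2-b>0 . \]
If $8c^2M\delta^\theta\le1$, the map $y\mapsto Sy_0+B(y,y)$ is a contraction with
constant $1/2$ of the ball of radius $2cM$. Its fixed point is a Lipschitz
function of $y_0$, and a $C^\infty$-function by the implicit function theorem.

If $y_0\in H^\infty\times H^\infty$, then $h\mapsto y_0(\cdot+h)$ is a
$C^\infty$-curve in $\cal H$. The corresponding solutions are the translates of
$y$ in $x$, which therefore form a $C^\infty$-curve in
$Z\subset C^0([0,\delta],{\cal H})$. So all $x$-derivatives of $y$ lie in this
space, and by (\ref{first}) $y$ is smooth.

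Finally let $y,y'$ be two solutions as in the last statement. By (\ref{N1}) and
(\ref{duhamel}), applied to the equation for $n_+$, their norms in $Z(J)$ are
bounded by one number $M'$ for all intervals $J\subset[0,T]$ with $|J|\le1$. If
they agree at the left end of $J$, then
$\|y-y'\|_{Z(J)}\le2c|J|^\theta M'\|y-y'\|_{Z(J)}$. So they agree on $J$ if
$2c|J|^\theta M'<1$, and finitely many such intervals cover $[0,T]$. \eop

\section{The global solution}
\begin{theorem}\label{T1}
Let $1/2<s<1$. For all data in $H^s\times L^2\times\dot H^{-1}$ with $n_0,n_1$
real, problem (\ref{Z}) has a solution
\[ (u,n,n_t)\in C^0([0,\infty),H^s\times L^2\times\dot H^{-1}) \]
such that, for all $T>0$ and $1/2<b<1-s/2$,
\begin{equation}\label{class}
u\in X^{s,b}[0,T],\qquad n\pm iD^{-1}n_t\in X^{0,b}_\pm[0,T] .
\end{equation}
The map from the data to these spaces is Lipschitz continuous on bounded sets.
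The solution is unique among those in
$C^0([0,T],H^s\times L^2\times\dot H^{-1})$ with $u\in X^{s,b}[0,T]$ for some
$b>1/2$.
\end{theorem}
\pf Uniqueness is contained in Prop.\ \ref{P41}, since $b$ may be decreased. Fix
$b$, $R$ and $T\ge1$, and consider first data $y_0\in H^\infty\times H^\infty$
with $\|y_0\|_{\cal H}\le R$. By (\ref{apriori}) there is $M=M(s,R,T)$ such that
$\|y(t)\|_{\cal H}<M$ as long as $t\le T$ and the smooth solution exists. Hence
Prop.\ \ref{P41} continues it to $[0,T]$ with the fixed step $\delta=\delta(M)$.

Apply the Lipschitz bound of Prop.\ \ref{P41} successively on the overlapping
intervals $[k\delta/2,k\delta/2+\delta]\cap[0,T]$, and join the pieces by a
smooth partition of unity in $t$. For two such solutions this gives
\[ \|y-y'\|_{Z[0,T]}\le L\,\|y_0-y_0'\|_{\cal H},\qquad L=L(s,b,R,T). \]
By density the solution map extends to the whole ball $\|y_0\|_{\cal H}\le R$.
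Convergence in $Z[0,T]$ implies convergence in $C^0([0,T],{\cal H})$, and hence
convergence of $nu$ and $|u|^2$ in $C^0([0,T],L^2)$. So the limits solve
(\ref{first}). By uniqueness they do not depend on $b$, $R$ or $T$. \eop

\noindent{\bf Remark:} Since $2n=n_++n_-$ and $2iD^{-1}n_t=n_+-n_-$,
(\ref{class}) gives the regularity which \cite{P1}, Theorem 5.1 writes as
$(u,n,n_t)\in X^{s,\frac12+\epsilon_1}\times X^{0,\frac12+\epsilon_2}\times
\dot X^{-1,\frac12+\epsilon_2}$ on $[0,T]$.

\begin{theorem}\label{T2}
For the solution of Theorem \ref{T1} and all $t\ge0$
\begin{align*}
\|n(t)\|_{L^2}+\|n_t(t)\|_{\dot H^{-1}}&\le C(1+t)^{\frac{1-s}{s}},\\
\|u(t)-e^{it\partial_x^2}u_0\|_{H^1}&\le C(1+t)^{\frac{2(1-s)}{s}},
\end{align*}
where $C$ depends only on $s$ and the norm of the data.
\end{theorem}
\pf For smooth solutions these are (\ref{apriori}) and (\ref{smoothing}) with
$T=1+t$. They persist under the approximation in the preceding proof, the second
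one because closed balls of $H^1$ are closed in $L^2$. \eop

For $9/10<s<1$ we have $0<10s-9<s$. Both exponents are therefore smaller than the
exponent $(1-s)/(5s-\frac92)$ of \cite{P1}, Theorem 5.2, and that theorem follows
as well.

\end{document}
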